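\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathbf k}
\newcommand{\lar}{\longrightarrow}
\newcommand{\kD}{\mathcal D}
\newcommand{\kC}{\mathcal C}
\newcommand{\kN}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{par}
\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\large A Numerical Criterion for Tame and Derived Tame Algebras}
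\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a finite dimensional algebra without loops, for instance an algebra of finite global dimension, is tame if and only if
$$|\dim\Ext^1(S,X)-\dim\Hom(X,S)|\le 4$$
for every simple module $S$ and every indecomposable module $X$. The same inequality for indecomposable complexes characterizes derived tameness. A triangular algebra is tame if and only if the Auslander--Reiten translation changes each coordinate of the dimension vector of an indecomposable module by at most $4$. As a corollary we characterize nodal algebras without loops. The appendix collects the facts we need on numbers of parameters.

\emph{Key words:} derived categories; tame algebras; subspace problems; Auslander--Reiten translation; nodal algebras.
\end{abstract}

\section{Introduction}

Let $A$ be a basic finite dimensional algebra over an algebraically closed field $\kk$, and let $\kD=D^b(A\text{-mod})$. For $S,X\in\kD$ put
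$$
\delta(S,X)=\dim\Hom(S,X[1])-\dim\Hom(X,S),\qquad |X|=\sum_l\dim H^l(X).
$$
We say that $A$ \emph{has no loops} if $\Ext^1(S,S)=0$ for all simple modules $S$. Every algebra of finite global dimension has no loops \cite{Ig}.

Tameness is usually established by classifying the indecomposable objects. This is how Burban and Drozd \cite{BuD} treat derived categories of nodal algebras: they reduce them to bunches of semi-chains and obtain strings and bands. However long such an object is, it has a bounded number of ends. We show that a numerical form of this boundedness follows from tameness alone and, in the absence of loops, is equivalent to it.

\begin{theorem}\label{main}
Let $A$ have no loops. The following conditions are equivalent.
\begin{enumerate}
\item $A$ is tame.
\item $|\delta(S,X)|\le4$ for all simple modules $S$ and indecomposable modules $X$.
\item For every $\varepsilon>0$, the inequality $\delta(S,X)\le\varepsilon|X|$ holds for all simple modules $S$ and all indecomposable modules $X$ with $|X|$ large enough.
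\end{enumerate}
They remain equivalent if ``tame'' is replaced by ``derived tame'' and $X$ runs through the indecomposable objects of $\kD$.
\end{theorem}

Thus $\delta$ is either bounded by $4$ or grows linearly, and a single indecomposable object certifies wildness. Let $\tau$ be the Auslander--Reiten translation and $e_i$ the idempotent of a vertex $i$. Recall that $A$ is \emph{triangular} if its quiver has no oriented cycles.

\begin{theorem}\label{tri}
A triangular algebra is tame if and only if
$$|\dim e_i\tau X-\dim e_iX|\le4$$
for all vertices $i$ and all indecomposable modules $X$.
\end{theorem}

The upper bounds in these theorems are special cases of inequalities valid for all tame or derived tame algebras (Theorems \ref{tame} and \ref{radical}). For example, if $A$ is tame and $S$ is any module with $\End(S)=\kk$ and $\Ext^1(S,S)=0$, then
$$\dim\Ext^1(S,X)\le\dim\Hom(X,S)+4$$
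for every indecomposable module $X$.

The closest earlier result is the theorem of Crawley-Boevey \cite{CB}: over a tame algebra, $\tau X\cong X$ for all but finitely many indecomposable modules of each dimension. Its converse was stated by Zhang and Xu \cite{ZX}, and a shorter proof is given by Chen, Chen, Wen and Xia \cite{CCWX}. These results say nothing about the excluded modules, which for a string algebra comprise essentially all string modules. Our inequalities hold for every indecomposable object, with a constant independent of the algebra. Criteria in terms of quadratic forms are known for much smaller classes. The Tits form decides tameness of strongly simply connected algebras \cite{BPS}, and the Euler form decides derived tameness of tree algebras \cite{Br,Ge}.

Our method has two steps. In Section 2 we cut a complex along $S$ and obtain a subspace problem. This is a version of the classical reduction to vector space categories (see \cite{Ri}), and it takes the place of the category of triples of \cite{BuD}. In Section 3 we estimate the number of parameters of this problem by counting objects together with an endomorphism, following Kac \cite{Kac} and Hua \cite{Hua}. The point is to keep a generic nilpotent endomorphism of $X^b$ fixed and to exchange the subspace for another invariant one. Birkhoff's formula \cite{Bi} expresses the resulting gain in dimension as a sum of squares, and a divisibility lemma from \cite{IQS} turns this into an absolute bound.

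For algebras with loops we prove only necessary conditions for tameness. We also do not decide whether $\dim\tau X-\dim X$ is bounded on the indecomposable modules over every tame algebra.

\begin{example}\rm
Take the quiver with $m$ parallel arrows, and let $S$ be the simple injective module. If $X\not\cong S$ is indecomposable, of dimension $x$ at the source and $y$ at the sink, then $\delta(S,X)=my-2x$. For $m=2$ this is $0$ or $\pm2$. For $m\ge3$ and $x=y$ it grows linearly.
\end{example}

\begin{example}\rm
For $A=\kk[x]/(x^n)$ and $X=A$ we have $\dim X-\dim\tau X=n$. So the absolute bound of Theorem \ref{tri} needs some hypothesis on the algebra.
\end{example}

We write $x_+=\max(x,0)$. We fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\kk$. An object $X$ over $\Omega$ has a smallest algebraically closed field of definition $K(X)\supseteq\kk$, whose transcendence degree we denote by $\pr(X)$. This notion, and its analogue $\pr_K(z)$ for a point of a variety with a group action, are explained in the appendix.

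\section{The main construction}

The construction of this section works over any algebraically closed extension of $\kk$.

\begin{definition}\rm
Objects $S_1,\dots,S_r\in\kD$ form an \emph{orthogonal system} if $\End(S_i)=\kk$, $\Hom(S_i,S_j)=0$ for $i\ne j$, and $\Hom(S_i,S_j[1])=0$ for all $i,j$. Fix such a system and put $F_i(Y)=\Hom(S_i,Y[1])$. The \emph{category of pairs} is defined as follows.
\begin{enumerate}
\item An object $(Y,U)$ consists of a complex $Y$ and subspaces $U_i\subseteq F_i(Y)$. We require that $\Hom(Y,S_i)=0$ and that $S_i[-1]$ is not a direct summand of $Y$, for all $i$.
\item A morphism $(Y,U)\to(Y',U')$ is a morphism $Y\to Y'$ which maps each $U_i$ into $U'_i$.
\end{enumerate}
\end{definition}

Put $T(U)=\bigoplus_iU_i\otimes S_i$ and complete the evaluation map to a triangle
\begin{equation}\label{triangle}
Y\lar E(Y,U)\lar T(U)\lar Y[1].
\end{equation}

\begin{theorem}\label{constr}
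The assignment $(Y,U)\mapsto E=E(Y,U)$ has the following properties.
\begin{enumerate}
\item $\dim\Hom(E,S_i)=\dim U_i$ and $\delta(S_i,E)=\dim F_i(Y)-2\dim U_i$.
\item $E(Y,U)\cong E(Y',U')$ if and only if $(Y,U)\cong(Y',U')$.
\item Every indecomposable $X$ other than the $S_i$ and $S_i[-1]$ is isomorphic to some $E(Y,U)$, and $\End(Y,U)$ is local.
\item Let $(Y,U)$ be a pair over $\Omega$ and $K=K(Y)$. Choose a $K$-form of $Y$, and regard $U$ as a point of $\prod_i\Gr(F_i(Y))$ with the action of $\Aut(Y)$. Then
$$\pr(E)=\pr(Y)+\pr_K(U).$$
\end{enumerate}
\end{theorem}

\pf 1. Every morphism $Y[1]\to S_i$ vanishes on $T(U)$. Otherwise some composition $S_j\to Y[1]\to S_i$ would be non-zero, hence invertible, and $S_i[-1]$ would be a summand of $Y$. Since also $\Hom(Y,S_i)=0$, the map $\Hom(T(U),S_i)\to\Hom(E,S_i)$ is bijective. Applying $\Hom(S_i,-)$ to \eqref{triangle} gives $\Hom(S_i,E[1])\cong F_i(Y)/U_i$.

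2. By the above, $E\to T(U)$ is the coevaluation map
$$E\lar\bigoplus_i\Hom(E,S_i)^*\otimes S_i.$$
So an isomorphism $E(Y,U)\to E(Y',U')$ extends to an isomorphism of the triangles \eqref{triangle}, whose first component is an isomorphism of pairs. The converse is clear.

3. Complete the coevaluation map of $X$ to a triangle $Y\to X\to T\to Y[1]$. The map $\Hom(T,S_i)\to\Hom(X,S_i)$ is bijective and $\Hom(T[-1],S_i)=0$. Hence $\Hom(Y,S_i)=0$, and every morphism $Y[1]\to S_i$ vanishes on $T$ and factors through $X[1]$. Such a morphism is not a split epimorphism, because $X\not\cong S_i[-1]$.

A non-zero morphism $S_i\to T$ is a split monomorphism. It does not lift to $X$, because $X\not\cong S_i$. So $\Hom(S_i,T)\to F_i(Y)$ is injective. If $U_i$ is its image, then $X\cong E(Y,U)$.

By part 1, $E$ takes non-zero pairs to non-zero objects. A non-trivial idempotent of $\End(Y,U)$ would therefore decompose $X$.

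4. If the pair is defined over a field $L$, so is $E$. Conversely, let $E$ be defined over $L$. Forming its coevaluation triangle over $L$, we obtain an $L$-form of the pair. Then $L\supseteq K$, and the $L$-form of $Y$ is isomorphic to the extension of the chosen $K$-form. Hence the orbit of $U$ has an $L$-point. Thus $K(E)$ is the smallest field containing $K$ over which this orbit has a point.
\eop

\section{The matrix problem}

In this section $K$ is an algebraically closed field, $B$ a finite dimensional $K$-algebra, and $F_1,\dots,F_r$ are finite dimensional $B$-modules. The group $G=B^\times$ acts on $Z=\prod_i\Gr(F_i)$, where subspaces of all dimensions are allowed. For $U\in Z$ put
$$B_U=\{\varphi\in B\mid\varphi U_i\subseteq U_i\text{ for all }i\}.$$
The orbit of $U$ has dimension $\dim B-\dim B_U$.

Let $Z'\subseteq Z$ be constructible and $G$-stable, and let $Z'_{(s)}$ be the union of its orbits of dimension $s$. The number of parameters of $Z'$ is $\mu(Z')=\max_s(\dim Z'_{(s)}-s)$. Projecting the set
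$$I(Z')=\{(\varphi,U)\mid U\in Z',\ \varphi\in B_U\}$$
to $Z'$, we get
\begin{equation}\label{inertia}
\dim I(Z')=\dim B+\mu(Z').
\end{equation}
We shall estimate the left-hand side by means of the other projection.

The \emph{type} of a nilpotent operator $\varphi$ is the non-increasing sequence of numbers $\dim\ker\varphi^j-\dim\ker\varphi^{j-1}$, $j\ge1$. So an $r$-tuple of nilpotent $K[t]$-modules has a type $u=(u_{ij})$. We compare types termwise and write $\langle u,f\rangle=\sum u_{ij}f_{ij}$ and $\|u\|^2=\langle u,u\rangle$. For tuples $M$ and $F$ of types $u$ and $f$, the Jordan form shows that
$$\dim\Hom_{K[t]}(M,F)=\langle u,f\rangle.$$
If $u\le f$, then $M$ is both a submodule and a factor module of $F$. The submodules of $F$ isomorphic to $M$ are the images of injective homomorphisms, and the fibres of $\alpha\mapsto\im\alpha$ are free orbits of $\Aut(M)$. Hence these submodules form a set of dimension
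\begin{equation}\label{birkhoff}
\langle u,f\rangle-\langle u,u\rangle=\|f/2\|^2-\|f/2-u\|^2 .
\end{equation}
This is the leading term of Birkhoff's formula \cite{Bi}.

\begin{definition}\rm
A $G$-stable subset $Z^\circ\subseteq Z$ is \emph{admissible} if, for all finite dimensional spaces $M_1,\dots,M_r$, the condition $(\im\alpha_i)_i\in Z^\circ$ defines an open subset of $\bigoplus_i\Hom_K(M_i,F_i)$.
\end{definition}

The maps $\alpha_i$ are not required to be injective. An admissible subset is open, and $Z$ itself is admissible.

\begin{lemma}\label{exchange}
Let $Z^\circ$ be admissible. Let $\kN\subseteq I(Z^\circ)$ be a non-empty constructible set of pairs $(\varphi,U)$ such that $\varphi$ is nilpotent, of type $f$ on $F=(F_i)$ and of type $u$ on $U$. Let $u'\le f$ be a type, and suppose that $Z^\circ=Z$ or $u'\ge u$. Put
$$Z'=\Bigl\{U'\in Z^\circ\Bigm|\dim U'_i=\sum\nolimits_ju'_{ij}\text{ for all }i\Bigr\}.$$
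Then
$$\mu(Z')\ge\dim\kN-\dim B+\|f/2-u\|^2-\|f/2-u'\|^2.$$
\end{lemma}

\pf Let $\Phi$ be the image of $\kN$ in $B$. By \eqref{birkhoff},
$$\dim\kN\le\dim\Phi+\langle u,f-u\rangle.$$

Take $(\varphi,U)\in\kN$, let $t$ act on $F$ as $\varphi$, and let $M'$ have type $u'$. In the vector space $\Hom_{K[t]}(M',F)$ the injective maps form a non-empty open subset. The maps with image in $Z^\circ$ also form an open subset, and it is non-empty. Indeed, either $Z^\circ=Z$, or $u'\ge u$ and we can take a surjection $M'\to U$. These two open subsets meet. So the $\varphi$-invariant members of $Z'$ of type $u'$ form a set of dimension $\langle u',f-u'\rangle$.

This holds for each $\varphi\in\Phi$, whence $\dim I(Z')\ge\dim\Phi+\langle u',f-u'\rangle$. Now apply \eqref{inertia} and \eqref{birkhoff}.
\eop

The next statement is a form of the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}. As there, the proof uses a division algebra.

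\begin{lemma}\label{div}
Let $J$ be a linear space of operators on a finite dimensional space $W$. For generic $\varphi\in M_b(J)$, the rank of each power of $\varphi$ on $W^b$ is divisible by $b$.
\end{lemma}

\pf There is a central division algebra $D$ of degree $b$ over some extension $K'$ of $K$, for instance the generic one \cite{Am}. Over an algebraic closure $K''$ of $K'$ it becomes $M_b(K'')$. Since $K'$ is infinite, $J\otimes_KD$ is Zariski dense in $M_b(J)\otimes_KK''$. So it contains an element $\varphi$ all of whose powers have the generic rank. Each $\varphi^j$ is a matrix over $D$, and row and column operations over $D$ bring it to a diagonal form with entries $0$ and $1$. Its rank over $K''$ is therefore a multiple of $b$.
\eop

Denote by $Z_b$ the variety $Z$ formed for the algebra $M_b(B)$ and the modules $F_i^b$.

\begin{theorem}\label{key}
Let $U\in Z$ be such that $B_U$ is local, and put $d_i=\dim F_i-2\dim U_i$. For every even $b>0$,
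$$\mu(Z_b)\ge\frac{b^2}{4}\Bigl(\sum_i|d_i|-4\Bigr).$$
If $Z^\circ\subseteq Z_b$ is admissible and contains $U^b$, then
$$\mu(Z^\circ)\ge\frac{b^2}{4}\Bigl(\sum_i(d_i)_+-4\Bigr).$$
\end{theorem}

\pf The radical $J$ of $B_U$ has codimension $1$. The subalgebra preserving $U^b$ is $M_b(B_U)$, and $M_b(J)$ is a nilpotent ideal of codimension $b^2$ in it.

Let $O\subseteq M_b(J)$ be the dense open set of elements whose powers all have maximal rank on every $F_i^b$ and every $U_i^b$. It is stable under conjugation by the stabilizer of $U^b$. Let $\kN$ be the union of the translates of $O\times\{U^b\}$ under $GL_b(B)$. Then
$$\dim\kN=b^2(\dim B-\dim B_U)+b^2\dim J=\dim M_b(B)-b^2.$$
The types $f$ and $u$ are constant on $\kN$. By Lemma \ref{div} all their entries are divisible by $b$. So $f/2$ is a type, the numbers $d_{ij}=(f_{ij}-2u_{ij})/b$ are integers, and $\sum_jd_{ij}=d_i$.

Apply Lemma \ref{exchange} with $u'=f/2$. Since $d^2\ge|d|$ for an integer $d$, we obtain
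$$\mu(Z_b)\ge-b^2+\frac{b^2}4\sum_{i,j}d_{ij}^2\ge-b^2+\frac{b^2}4\sum_i|d_i|.$$
For the second assertion take the termwise maximum $u'=\max(u,f/2)$. It is a type with $u\le u'\le f$, and
$$\|f/2-u\|^2-\|f/2-u'\|^2=\frac{b^2}4\sum_{i,j}(d_{ij})_+^2\ge\frac{b^2}4\sum_i(d_i)_+.$$
Lemma \ref{exchange} applies again.
\eop

For $r=1$ and $U=0$ this recovers the familiar fact that an indecomposable object of dimension at least $5$ makes a vector space category wild.

The same exchange shows that few parameters are lost when the dimension of the subspace is lowered.

\begin{proposition}\label{lower}
Let $r=1$ and $N=\dim F_1>0$. Let $Z^{\rm loc}$ be the constructible set of those $U$ for which $B_U$ is local. For a real number $0\le h\le N/2$, let $Z^{\le h}$ be the set of subspaces of dimension at most $h$. Then
$$\mu(Z^{\le h})\ge\mu(Z^{\rm loc})-(N/2-h)^2-2N-1.$$
\end{proposition}

\pf We may suppose $Z^{\rm loc}\ne\emptyset$. An element of a local algebra $B_U$ is uniquely the sum of a scalar and a nilpotent element. So the pairs with nilpotent $\varphi$ form a subset of $I(Z^{\rm loc})$ of dimension $\dim B+\mu(Z^{\rm loc})-1$. Only finitely many types occur, so this subset has a part $\kN$ of the same dimension on which $f$ and $u$ are constant.

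Put $\theta=h/N$ and $u'_j=\lfloor\theta f_j\rfloor$. Then $\sum_ju'_j\le h$, and
$$\|f/2-u'\|^2\le\sum_{f_j\ne0}\bigl((\tfrac12-\theta)f_j+1\bigr)^2\le(N/2-h)^2+2N.$$
Apply Lemma \ref{exchange} with $Z^\circ=Z$.
\eop

\section{The case of tame algebras}

In this section $A$ may have loops.

\begin{theorem}\label{tame}
Let $S_1,\dots,S_r$ be an orthogonal system.
\begin{enumerate}
\item If $A$ is derived tame, then $\sum_i|\delta(S_i,X)|\le4$ for every indecomposable $X\in\kD$.
\item If $A$ is tame and the $S_i$ are simple modules, then $\sum_i|\delta(S_i,X)|\le4$ for every indecomposable module $X$.
\item If $A$ is tame and the $S_i$ are modules, then $\sum_i\delta(S_i,X)_+\le4$ for every indecomposable module $X$.
\item If $A$ is tame and $e$ is an idempotent with $eAe=\kk$, then $|\dim e\tau X-\dim eX|\le4$ for every indecomposable module $X$.
\end{enumerate}
\end{theorem}

\pf We begin with an argument common to all parts. If $X$ is one of the $S_i$ or $S_i[-1]$, then $\sum_i|\delta(S_i,X)|=1$. Otherwise write $X\cong E(Y,U)$ as in Theorem \ref{constr}. We use Section 3 with $B=\End(Y)$ and $F_i=F_i(Y)$. Then $B_U$ is local and $d_i=\delta(S_i,X)$.

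For $U'\in Z_b(\Omega)$ put $E'=E(Y^b,U')$. We have $|E'|\le Cb$ with $C$ independent of $b$ and $U'$. Since $Y$ is defined over $\kk$, we have $\pr(E')=\pr_\kk(U')$. Suppose that, for all $U'$ in an admissible set $Z^\circ\ni U^b$,
\begin{equation}\label{linear}
\pr(E')\le|E'|.
\end{equation}
Then $\mu(Z^\circ)\le Cb$ by Lemma \ref{modality}. If such a set exists for every even $b$, Theorem \ref{key} forces $\sum_i(d_i)_+\le4$. If we can take $Z^\circ=Z_b$, it forces $\sum_i|d_i|\le4$. It remains to check \eqref{linear}.

1. It holds for all objects by Lemma \ref{types}.

2. The coevaluation map of $X$ is surjective. So $Y$ and all $E'$ are modules, and Lemma \ref{types} applies.

3. Here $Y$ has cohomology in degrees $0$ and $1$. The complex $E'$ is a module exactly when $T(U')\to H^1(Y^b)$ is surjective. Let $Z^\circ$ be the set of such $U'$; it contains $U^b$. Given maps $\alpha_i:M_i\to F_i(Y^b)$, the induced map $\bigoplus_iM_i\otimes S_i\to H^1(Y^b)$ depends linearly on $(\alpha_i)$. Its surjectivity is an open condition, so $Z^\circ$ is admissible. Again Lemma \ref{types} applies.

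4. Put $P=Ae$. The single object $S=P[1]$ is an orthogonal system. We apply the common argument to the minimal projective presentation $X^\bullet=(P_1\to P_0)$ of $X$, placed in degrees $-1$ and $0$. This complex is indecomposable. We have $\Hom(S,X^\bullet[1])\cong eX$, and
$$\Hom(X^\bullet,S)\cong{\rm Coker}\bigl(\Hom(P_0,P)\to\Hom(P_1,P)\bigr)\cong(e\tau X)^*.$$
Thus $\delta(S,X^\bullet)=\dim eX-\dim e\tau X$.

Complexes of projective modules concentrated in degrees $-1$ and $0$ are closed under extensions in $\kD$. Now $Y$ is an extension of $X^\bullet$ by copies of $P$, and $E'$ is an extension of copies of $P[1]$ by $Y^b$. So $E'$ is such a complex. Each of its indecomposable summands is a shifted projective module or the minimal presentation of an indecomposable module. By Lemma \ref{types} each summand has at most one parameter, and \eqref{linear} follows.
\eop

Cutting a module along its radical gives an inequality involving all vertices, with or without loops.

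\begin{theorem}\label{radical}
Let $A$ be tame and $X$ an indecomposable module. Then
$$\sum_S\bigl(\dim\Ext^1(S,\rad X)-2\dim\Hom(X,S)\bigr)_+\le4,$$
where $S$ runs through the simple modules.
\end{theorem}

\pf We may suppose that $Y=\rad X$ is non-zero. Put $B=\End(Y)$ and $F_S=\Ext^1(S,Y)$. Since $X$ has no simple summand, the connecting maps $\Hom(S,X/Y)\to F_S$ are injective. Let $U_S$ be their images. A non-trivial idempotent of $B_U$ would decompose $X$, so $B_U$ is local.

Every $U'\in Z_b$ defines an extension
$$0\lar Y^b\lar E'\lar T(U')=\bigoplus_SU'_S\otimes S\lar0.$$
Let $Z^\circ$ be the set of those $U'$ for which $\rad E'=Y^b$. This condition says that the maps $\Hom(Y^b,S')\to\Ext^1(T(U'),S')$ are injective for all simple $S'$. As injectivity is an open condition, $Z^\circ$ is admissible. It contains $U^b$.

For $U'\in Z^\circ(\Omega)$, the module $Y^b$ and the subspaces $U'_S$ are recovered from $E'$ as its radical and the images of the connecting maps. So $\pr_\kk(U')\le\pr(E')\le\dim E'=O(b)$. The claim follows from Lemma \ref{modality} and Theorem \ref{key}.
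\eop

\begin{remark}\rm
The bound $4$ for these sums is attained. In Theorem \ref{tame}, take the four subspace quiver, the simple modules $S_i$ at its sources, and the simple module $X$ at its sink. In Theorem \ref{radical}, take $\tilde E_6$ with the alternating orientation in which the branch point is a source, and let $X$ be the projective module at that point.
\end{remark}

\section{The case of wild algebras}

Let $\kC_m$ be the class of complexes over $A\otimes\Omega$ with cohomology in degrees $-m,\dots,0$. In particular, $\kC_0$ consists of modules. Put
$$p_m(n)=\max\{\pr(X)\mid X\in\kC_m,\ |X|\le n\},\qquad c_m=\limsup_{n\to\infty}\frac{p_m(n)}{n^2}.$$
By Lemma \ref{estimates}, $c_m$ is finite. We call a sequence of indecomposable objects $X_\nu\in\kC_m$ \emph{extremal} if $|X_\nu|\to\infty$ and $\pr(X_\nu)/|X_\nu|^2\to c_m$.

If $c_m>0$, an extremal sequence exists. Otherwise there would be constants $0<c'<c_m$ and $C$ such that $\pr(X)\le c'|X|^2+C|X|$ for all indecomposable $X\in\kC_m$. Since $\pr$ is subadditive on direct sums, this would give $p_m(n)\le c'n^2+Cn$, a contradiction.

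\begin{proposition}\label{extremal}
Suppose $c=c_m>0$, and let $(X_\nu)$ be extremal. Let $S$ be a simple module with $\Ext^1(S,S)=0$, and suppose that $\dim\Hom(X_\nu,S)\ge\beta|X_\nu|$ for some $\beta>0$ and all $\nu$. Then there is $\varepsilon>0$ such that $\delta(S,X_\nu)\ge\varepsilon|X_\nu|$ for all large $\nu$.
\end{proposition}

\pf Put $\varepsilon=\min(\beta/2,c/4)$. Since $\beta\le1$, we have $\varepsilon<1$. For large $\nu$ write $X=X_\nu\cong E(Y,U)$ with respect to $S$. Put
$$n=|X|,\qquad u=\dim U,\qquad N=\dim\Hom(S,Y[1]),\qquad\delta=N-2u.$$
Then $\delta=\delta(S,X)$ and $N=u+\dim\Hom(S,X[1])=O(n)$.

Since $\Hom(X,S)=\Hom(H^0X,S)$, the map $H^0X\to T(U)$ is surjective. Hence $Y\in\kC_m$ and $|Y|=n-u$. It follows that, for every subspace $U'$,
$$E(Y,U')\in\kC_m,\qquad|E(Y,U')|=n-u+\dim U'.$$

Put $h=\min(u-\varepsilon n,N/2)$. Then $h\ge0$ and $0\le N/2-h\le\varepsilon n+\delta_+/2$. Apply Proposition \ref{lower} and Lemma \ref{modality} over the field $K=K(Y)$. As $\End(Y,U)$ is local, they give a subspace $U'$ with $\dim U'\le h$ and
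$$\pr_K(U')\ge\pr_K(U)-(\varepsilon n+\delta_+/2)^2-2N-1.$$
Add $\pr(Y)$ to both sides. By part 4 of Theorem \ref{constr},
$$p_m\bigl((1-\varepsilon)n\bigr)\ge\pr(X)-(\varepsilon n+\delta_+/2)^2-O(n).$$
Dividing by $n^2$ and letting $\nu\to\infty$, we obtain
$$\liminf\Bigl(\varepsilon+\frac{\delta_+}{2n}\Bigr)^2\ge c-c(1-\varepsilon)^2\ge c\varepsilon\ge4\varepsilon^2.$$
Hence $\liminf\delta_+/n\ge2\varepsilon$.
\eop

\noindent{\sc Proof of Theorem \ref{main}.}\ 
In both versions, condition 1 implies condition 2 by Theorem \ref{tame}, and condition 2 implies condition 3. Suppose that condition 1 fails.

In the module version $c_0>0$ by Lemma \ref{types}, and we take $m=0$. In the derived version the same lemma gives $c_m>0$ for some $m$, and we take the least such $m$. Let $(X_\nu)$ be extremal in $\kC_m$ and put $n=|X_\nu|$.

We claim that $\dim H^0X_\nu/n$ is bounded away from zero for large $\nu$. For $m=0$ this is obvious. For $m>0$, apply Lemma \ref{estimates} to the truncation triangle separating $H^0X_\nu$ from the lower cohomology. It gives
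$$\pr(X_\nu)\le p_{m-1}(n)+Cn\dim H^0X_\nu.$$
Since $p_{m-1}(n)=o(n^2)$, the claim follows.

The top of a module $H$ has dimension at least $\dim H/\dim A$. So, after passing to a subsequence, some simple module $S$ satisfies the hypothesis of Proposition \ref{extremal}. We obtain indecomposable objects with $|X|$ arbitrarily large and $\delta(S,X)\ge\varepsilon|X|$. By the transfer principle of the appendix, such objects exist over $\kk$ as well. Thus condition 3 fails.
\eop

\noindent{\sc Proof of Theorem \ref{tri}.}\ 
A triangular algebra satisfies $e_iAe_i=\kk$ for all $i$. So the inequality is necessary by part 4 of Theorem \ref{tame}.

Suppose that $A$ is not tame. Among the factor algebras obtained by deleting vertices, choose one, $A'$, with $c_0>0$ and with the least number of vertices. Being triangular, $A'$ has a simple injective module $S$, say at the vertex $i$. For an $A'$-module $X$ of dimension $n$, the number $u=\dim\Hom(X,S)$ equals $\dim e_iX$. The kernel of $X\to S^u$ is a module over $A'/A'e_iA'$, and this algebra has $c_0=0$. So Lemma \ref{estimates} gives $\pr(X)\le o(n^2)+Cnu$.

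Hence Proposition \ref{extremal} applies to $S$ and to a tail of any extremal sequence of $A'$-modules. After transfer to $\kk$, we get indecomposable modules $X$ of arbitrarily large dimension with
$$\dim\Ext^1_A(S,X)\ge\dim\Ext^1_{A'}(S,X)\ge\dim e_iX+\varepsilon\dim X.$$
Such an $X$ is not injective over $A$, so $X=\tau X'$ for an indecomposable $A$-module $X'$. The Nakayama functor takes the minimal projective presentation of $X'$ to the minimal injective copresentation of $X$. Therefore $\dim\Ext^1_A(S,X)=\dim\Hom(X',S)\le\dim e_iX'$. Consequently $\dim e_iX'-\dim e_i\tau X'\ge\varepsilon\dim X$, which is unbounded.
\eop

\section{Nodal algebras and Harish-Chandra modules}

Let $\Lambda$ be a basic complete pure noetherian $\kk$-algebra as in \cite{BuD}, with radical $\mathfrak r$ of finite codimension. Drozd \cite{D2} proved that its category of finite length modules is tame, that is, all $\Lambda/\mathfrak r^n$ are tame, if and only if $\Lambda$ is nodal. Theorem \ref{main} turns this into a homological characterization.

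\begin{corollary}
Suppose that $\Lambda$ has no loops. Then $\Lambda$ is nodal if and only if
$$|\dim\Ext^1_\Lambda(S,X)-\dim\Hom_\Lambda(X,S)|\le4$$
for all simple modules $S$ and all indecomposable modules $X$ of finite length.
\end{corollary}

\pf If $\mathfrak r^nX=0$, then $\Ext^1_{\Lambda/\mathfrak r^n}(S,X)\subseteq\Ext^1_\Lambda(S,X)$, with equality when $\mathfrak r^{n-1}X=0$. If all $\Lambda/\mathfrak r^n$ are tame, the inequality follows from Theorem \ref{main}. If one of them is not tame, the same theorem gives $S$ and $X$ with $\delta(S,X)>4$ over that factor algebra, hence also over $\Lambda$.
\eop

\begin{example}\rm
The completed path algebra of the Gelfand quiver is nodal and has no loops. Its finite length modules describe the principal block of Harish-Chandra modules over $SL_2(\mathbb R)$; see \cite[Sections 4 and 7]{BuD}. So the inequality holds for all indecomposable objects of this block. By the proof above, any block equivalent to the finite length modules over a complete noetherian algebra without loops is tame exactly when the same inequality holds.
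\end{example}

\medskip
\begin{center}
\bf\Large Appendix
\end{center}

\appendix
\section{Numbers of parameters}

Here all subfields of $\Omega$ are algebraically closed and of finite transcendence degree over $\kk$.

Let a connected algebraic group $G$ act on a quasi-projective variety $Z$ over such a field $K$, and let $z\in Z(\Omega)$. The orbit of $z$ is open in its closure. So it has a point over $L\supseteq K$ if and only if its closure is defined over $L$. There is therefore a smallest such field $L$, and we put $\pr_K(z)={\rm trdeg}(L/K)$.

\begin{lemma}\label{modality}
If $Z'\subseteq Z$ is non-empty, $G$-stable and constructible over $K$, then $\mu(Z')$ is the maximum of $\pr_K(z)$ over $z\in Z'(\Omega)$.
\end{lemma}

\pf Let $z\in Z'_{(s)}(\Omega)$, let $L$ be as above, and let $z'$ be a generic point of the orbit over $L$. By minimality, $L$ lies in the algebraic closure of $K(z')$. Hence
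$$\pr_K(z)+s={\rm trdeg}(K(z')/K)\le\dim Z'_{(s)}.$$
If $z$ is a generic point of a component of $Z'_{(s)}$ of maximal dimension, then
$$\dim Z'_{(s)}={\rm trdeg}(K(z)/K)\le\pr_K(z)+s.$$
Taking the maximum over $s$ proves the lemma.
\eop

Let $X$ be a bounded complex over $A\otimes\Omega$ with cohomology in degrees $\ge-m$. The terms of degree $\ge-m-1$ of its minimal projective resolution form a bounded minimal complex. This complex determines $X$, has the same fields of definition, and is indecomposable exactly when $X$ is (cf.\ \cite[Section 1]{BeD}). Isomorphism classes of minimal complexes with given terms are the orbits of an algebraic group over $\kk$. So $X$ has a smallest field of definition $K(X)$, and we put $\pr(X)={\rm trdeg}(K(X)/\kk)$.

For complexes of bounded size, isomorphism, indecomposability and prescribed dimensions of morphism spaces are constructible conditions, by Chevalley's theorem. Statements about finitely many algebraic families formulated in these terms are therefore unaffected by an extension of algebraically closed fields. We refer to this as the \emph{transfer principle}.

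\begin{lemma}\label{estimates}
We have $\pr(Y\oplus W)\le\pr(Y)+\pr(W)$. For a triangle $Y\to X\to W\to Y[1]$,
$$\pr(X)\le\pr(Y)+\pr(W)+\dim\Hom(W,Y[1]).$$
For each finite interval of degrees there is a constant $C$ such that
$$\dim\Hom(W,Y)\le C|W||Y|,\qquad\pr(X)\le C|X|^2$$
for all complexes $W,Y,X$ with cohomology in this interval.
\end{lemma}

\pf A direct sum is defined over any field containing $K(Y)$ and $K(W)$. For a triangle, it suffices to adjoin the coordinates of the morphism $W\to Y[1]$.

The bound on $\Hom$ follows by induction on $|W|$ and $|Y|$ from the case of shifted simple modules. Applied to morphisms from $X$ to shifted simple modules, it shows that the truncated resolution of $X$ has dimension $O(|X|)$. Its differential thus has $O(|X|^2)$ coefficients.
\eop

We use the following form of the tame--wild dichotomy, proved in \cite{D1,CB} for modules and in \cite{BeD} for complexes.
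\begin{enumerate}
\item If $A$ is tame, the indecomposable modules of each dimension are covered by finitely many algebraic families over open subsets of the affine line. If $A$ is derived tame, the same holds for the indecomposable bounded minimal complexes of projective modules with given terms.
\item If $A$ is not tame, there is an $A$-$\kk\langle x,y\rangle$-bimodule $M$, free of finite rank over $\kk\langle x,y\rangle$, such that $M\otimes V\cong M\otimes V'$ implies $V\cong V'$ for finite dimensional $\kk\langle x,y\rangle$-modules $V,V'$. If $A$ is not derived tame, there is a bounded complex $M$ of finitely generated projective bimodules with the same property.
\end{enumerate}

\begin{lemma}\label{types}
If $A$ is tame, then $\pr(X)\le1$ for every indecomposable module over $A\otimes\Omega$, and $\pr(X)\le|X|$ for every module. If $A$ is not tame, there are modules $X_n$ with $|X_n|=O(n)$ and $\pr(X_n)\ge n^2$.

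The same statements hold for derived tameness and bounded complexes. In that case the cohomology of the $X_n$ lies in a fixed finite interval of degrees.
\end{lemma}

\pf In the tame case, by the transfer principle, the same families cover the indecomposable objects over $\Omega$. This gives the first bound, and the second follows by subadditivity.

In the other case, let $V_n$ be given by two $n\times n$ matrices with algebraically independent entries. Its orbit under conjugation has dimension at most $n^2$, so $\pr_\kk(V_n)\ge n^2$. Put $X_n=M\otimes V_n$ and $L=K(X_n)$. The pairs of matrices $V$ with $M\otimes V\cong X_n$ form a non-empty set which is constructible over $L$, so it has an $L$-point. By the transfer principle this set is the orbit of $V_n$. Hence $\pr(X_n)\ge\pr_\kk(V_n)$.
\eop

\end{document}
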